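\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{On the size of canonical triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the worst-case size of the Epstein--Penner decomposition has intermediate growth.
There are cusped hyperbolic 3-manifolds, with $n$ tetrahedra and systole bounded below, all of whose Epstein--Penner decompositions have size $n^{\Omega(\log n)}$.
In the other direction, the canonical decomposition of a manifold of volume at most $V$ and systole at least $\ell$ has size at most $\ell^{-O(1)}\exp(O(V^{0.99}))$.
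Hence every such manifold has a geometric ideal triangulation obeying a bound of the same form.
But the canonical triangulation cannot serve as a polynomial-size certificate of hyperbolicity, and cannot be written down in polynomial time.
Both bounds also hold for Dirichlet domains of closed manifolds, with arbitrary base point.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Throughout, hyperbolic 3-manifolds are connected, orientable, complete, and of finite volume.
A strict angle structure on an ideal triangulation is a quickly checked proof that a cusped 3-manifold is hyperbolic.
Haraway and Hoffman \cite{HH} close their paper by asking whether every ideal triangulation of a hyperbolic manifold is polynomially many 2-3 and 3-2 moves away from one with a strict angle structure.
A positive answer requires that angled triangulations of polynomial size exist.

Every general construction of angled triangulations that we know begins with the decomposition of Epstein and Penner \cite{EP} into convex ideal polyhedra.
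This depends on a choice of cusp neighborhoods, and is called \emph{canonical} when they have equal volume.
The canonical decomposition is also the complete invariant by which cusped manifolds are compared in practice \cite{Weeks93}.
We ask how large it can be.
Its \emph{size} is the sum, over its polyhedra, of their numbers of vertices.
Up to a factor of four, this is its number of 2-cells.

Our first result is that there is no polynomial bound.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that, for every large $n$, some cusped hyperbolic 3-manifold $M$ has these properties:
\begin{itemize}
\item $M$ has an ideal triangulation with at most $n$ tetrahedra;
\item $M$ has systole at least $c$; and
\item for every choice of cusp neighborhoods, the Epstein--Penner decomposition of $M$ has size at least $n^{c\log n}$.
\end{itemize}
\end{theorem}

Subdividing a decomposition of size $s$ takes at least $s/4$ tetrahedra, and a 2-3 move adds only one.
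So no subdivision of an Epstein--Penner decomposition, with or without flat tetrahedra, can be the target in the question of Haraway and Hoffman.
Likewise, every algorithm that lists the cells of the canonical decomposition, Weeks's included, takes superpolynomial time.

Comparing volumes of balls gives an upper bound exponential in the diameter of the thick part, and that diameter can be proportional to the volume.
Our second result is that this exponential growth never occurs.

\begin{theorem}\label{thm:upper}
There is a constant $C$ with the following property.
Let $V\geq 2$ and $0<\ell\leq 1/2$, and let $M$ be a cusped hyperbolic 3-manifold of volume at most $V$ and systole at least $\ell$.
Then the canonical decomposition of $M$ has size at most
\[ \ell^{-C}\exp(CV^{0.99}). \]
\end{theorem}

Some dependence on $\ell$ is necessary, since infinitely many cusped manifolds have bounded volume.
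Ge \cite{Ge} recently proved that geometric ideal triangulations always exist.
We obtain a quantitative form of that theorem.

\begin{corollary}\label{cor:geometric}
There is a constant $C$ with the following property.
Suppose a cusped hyperbolic 3-manifold has an ideal triangulation with $n$ tetrahedra, and has systole at least $\ell$, where $\ell\leq 1/2$.
Then it has a geometric ideal triangulation, and so an angled one, with at most $\ell^{-C}\exp(Cn^{0.99})$ tetrahedra.
\end{corollary}

For closed manifolds the corresponding object is the Dirichlet domain.
One might hope to make it small by choosing the base point well.
This is not possible.

\begin{theorem}\label{thm:closed}
There are constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item For every large $n$ there is a closed hyperbolic 3-manifold, with systole at least $c$ and a triangulation by at most $n$ tetrahedra, all of whose Dirichlet domains have at least $n^{c\log n}$ vertices.
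\item For $V$ and $\ell$ as in Theorem \ref{thm:upper}, every Dirichlet domain of a closed hyperbolic 3-manifold of volume at most $V$ and systole at least $\ell$ has at most $\ell^{-C}\exp(CV^{0.99})$ vertices.
\end{enumerate}
\end{theorem}

These results do not settle the question of Haraway and Hoffman, which allows any angled triangulation as the target.
We return to it in Section \ref{sec:discussion}.

Both bounds come from shortest paths.
For the lower bound, we build a manifold in which the shortest paths leaving a cusp split into $m$ routes and merge again, $N$ times in succession.
The routes are balanced so finely that all $m^N$ combinations occur.
Each stage must be longer than the next by a constant factor, which makes $N$ logarithmic in the volume.
For the upper bound, we show that such splitting and merging cannot continue at a steady rate.
The obstruction is that two well-spread triples of distant points cannot have all nine distances between them equal.

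\subsection{Review of earlier work}

Haraway and Hoffman \cite{HH} placed cusped hyperbolicity in coNP, assuming that 3-sphere recognition is in coNP.
Baldwin and Sivek \cite{BS} have since established that assumption, using recent work on the quasi-Riemann hypothesis.
The question about angle structures concerns certificates for the opposite answer.
See \cite{FG} for Casson's theorem that a strict angle structure implies hyperbolicity.

Starting from the Epstein--Penner decomposition, Luo, Schleimer and Tillmann \cite{LST} found geometric triangulations of finite covers, and Hodgson, Rubinstein and Segerman \cite{HRS} found angled triangulations under a homological hypothesis.
Ge \cite{Ge} starts from the same decomposition and needs neither covers nor hypotheses.
The decomposition has been described exactly for special families, such as long Dehn fillings of generic manifolds \cite{GS}.
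Kalelkar and Raghunath \cite{KR} bound the number of Pachner moves between two geometric triangulations that are already given.
We know of no earlier superpolynomial lower bound, or subexponential upper bound, on the size of the canonical decomposition.

Several ingredients come from elsewhere.
Splitting and recombining shortest paths is the method of Canny and Reif \cite{CR} for Euclidean space with obstacles.
The rate $n^{\Omega(\log n)}$ also appears in Carstensen's work on parametric shortest paths in graphs \cite{Car}.
We find connections with prescribed geometry by exponential mixing, following Kahn and Markovi\'c \cite{KM}.
We close up our examples by the reflection argument of Scott \cite{Scott} and Agol, Long and Reid \cite{ALR}.
Counting equal distances by excluding $K_{3,3}$ goes back to Erd\H{o}s \cite{Erdos}.
Finally, Proposition \ref{prp:count} is in the spirit of the theorem of Birman and Series \cite{BiS} that simple geodesics on a surface are sparse.

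\section{Background}

Constants implied by $O(\cdot)$ are universal.
We write $d$ for distance in $\Hth$ and $d_M$ for distance in $M=\Hth/\Gamma$.

The \emph{distance function centered at} $\sigma\in\Hth$ is $d(\sigma,\cdot)$.
A distance function centered at $\sigma\in\partial\Hth$ is a Busemann function, that is, the signed distance from a horoball at $\sigma$.

If $M$ is closed, fix an orbit of $\Gamma$ and take the distance functions $\varphi_\sigma$ centered at its points.
If $M$ is cusped, choose cusp neighborhoods and take the signed distances $\varphi_\sigma$ from their lifts.
In either case $F=\min_\sigma\varphi_\sigma$ descends to a 1-Lipschitz function on $M$ that is bounded above.

\begin{definition}
The \emph{cell} of $\sigma$ is $D_\sigma=\{x:\varphi_\sigma(x)=F(x)\}$.
A \emph{corner} is a pair $(\sigma,x)$ in which $x$ is a vertex of $D_\sigma$.
\end{definition}

Each cell is a convex polyhedron with compact faces.
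In the closed case it is a Dirichlet domain.
In the cusped case the cells are dual to the Epstein--Penner decomposition \cite{EP}: each vertex $x$ gives the ideal polyhedron spanned by those $\sigma$ with $x\in D_\sigma$.
So in all three theorems, the quantity to be estimated is the number of $\Gamma$-orbits of corners.

The geodesic from a point of $D_\sigma$ to $\sigma$ stays in $D_\sigma$, and $F$ changes along it at unit speed.
Its compact subarcs therefore project to shortest paths in $M$.
The next lemma lets us find vertices without computing them.

\begin{lemma}\label{lem:spikes}
Every point of $D_\sigma$ lies within $O(1)$ of the geodesic from $\sigma$ to some vertex of $D_\sigma$.
If two points $x,x'$ are so assigned the same vertex, and $|\varphi_\sigma(x)-\varphi_\sigma(x')|\leq 1$, then $d(x,x')=O(1)$.
\end{lemma}

\begin{proof}
Extend the geodesic from $\sigma$ through the point until it meets a face.
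It does so in a triangle spanned by vertices.
Thus the point lies in a tetrahedron with apex $\sigma$.
By thinness of triangles, this tetrahedron lies within $O(1)$ of its three edges at $\sigma$.
The last assertion holds because $\varphi_\sigma$ is 1-Lipschitz and measures arc length along those edges.
\end{proof}

Write $(x|y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$ for the Gromov product.
If $x$ and $y$ subtend an angle $\theta$ at $p$, then $(x|y)_p\leq\log(1/\theta)+O(1)$.
We use the following standard fact about broken geodesics.

\begin{lemma}\label{lem:broken}
Let $x_0,\dots,x_k\in\Hth$.
Put $c_i=(x_{i-1}|x_{i+1})_{x_i}$ for $0<i<k$, and $c_0=c_k=0$.
Suppose every $d(x_i,x_{i+1})-c_i-c_{i+1}$ exceeds a suitable universal constant.
Then:
\begin{enumerate}
\item $d(x_0,x_k)\geq\sum d(x_i,x_{i+1})-2\sum c_i-O(k)$;
\item $(x_0|x_k)_{x_i}\leq c_i+O(1)$; and
\item $[x_0,x_k]$ lies within $O(1)$ of the union of the segments $[x_i,x_{i+1}]$.
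\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be a hyperbolicity constant for $\Hth$.
We claim $(x_0|x_{i+1})_{x_i}\leq c_i+\delta$.
If this holds for $i-1$, then
\[ (x_0|x_{i-1})_{x_i}=d(x_{i-1},x_i)-(x_0|x_i)_{x_{i-1}}>c_i+2\delta, \]
and the four-point inequality gives it for $i$.
Summing proves (1).
By symmetry $(x_{i-1}|x_k)_{x_i}\leq c_i+\delta$, and the four-point inequality now gives (2).

For (3), trim lengths $c_i$ and $c_{i+1}$ from the ends of $[x_i,x_{i+1}]$.
By these bounds and thinness of the quadrilateral $x_0x_ix_{i+1}x_k$, what remains lies within $O(1)$ of $[x_0,x_k]$.
Consecutive trimmed segments end within $O(1)$ of each other.
So their projections cover $[x_0,x_k]$, apart from gaps of length $O(1)$.
\end{proof}

For computations we use the upper half-space, with coordinates $(\xi,z)\in\mathbb{C}\times(0,\infty)$ and base point $o=(0,1)$.
Let $G=PSL(2,\mathbb{C})$, and let $B_\varepsilon\subset G$ consist of the elements having a matrix within $\varepsilon$ of the identity in operator norm.
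This set is closed under inversion.
Since $\|g\|^2=e^{d(o,go)}$, we have
\begin{equation}\label{eq:move}
d(kx,x)\leq 2\varepsilon e^{d(o,x)}\qquad\text{for } k\in B_\varepsilon.
\end{equation}

We need exponential decay of matrix coefficients.
By the Cartan decomposition, the statement below is equivalent to exponential mixing of the frame flow.

\begin{theorem}[Moore \cite{Moore}; see also \cite{KM}]\label{thm:mixing}
Let $\Gamma_0$ be a cocompact lattice in $G$, and give $X=\Gamma_0\backslash G$ its invariant probability measure.
There are $C$, $l$ and $\kappa\in(0,1)$ such that, for all $g\in G$ and all smooth real functions $\psi,\psi'$ on $X$,
\[ \Big|\int\psi(xg)\psi'(x)\,dx-\int\psi\int\psi'\Big|\leq Ce^{-\kappa d(o,go)}\|\psi\|_{C^l}\|\psi'\|_{C^l}. \]
\end{theorem}

We also need two results of a combinatorial nature.

\begin{theorem}[K\H{o}v\'ari, S\'os, Tur\'an \cite{KST}]\label{thm:kst}
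A bipartite graph with at most $k$ vertices on each side, and with no subgraph $K_{3,3}$, has $O(k^{5/3})$ edges.
\end{theorem}

\begin{proposition}\label{prp:refine}
Every face-to-face decomposition of a cusped hyperbolic 3-manifold into convex ideal polyhedra can be subdivided, without new vertices, into a geometric ideal triangulation.
\end{proposition}

Proposition \ref{prp:refine} is the form in which we use Ge's theorem \cite{Ge}.
We prove it in the appendix for completeness, and claim no novelty for it.

\section{Bounds}

\subsection{Counting shortest paths}

In this subsection and the next, $M=\Hth/\Gamma$ is closed or cusped, of volume at most $V$ and systole at least $\ell$.
Fix a Margulis constant $\mu\leq1$.
A point is \emph{thick} when every essential loop through it has length at least $\mu$.

Let $\NN\subset\Hth$ be the preimage of a maximal $\mu$-separated set of thick points.
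Then $\Gamma$ acts freely on $\NN$ with $O(V)$ orbits, and a ball of radius $R$ contains $O(e^{2R})$ points of $\NN$.
The thick part is connected, so any two thick points are at distance $O(V)$ in $M$.

\begin{lemma}\label{lem:thin}
If $U$ is a component of the thin part, then any two points of $\partial U$ are at distance $O(\log V)$ in $M$.
\end{lemma}

\begin{proof}
If $U$ is a tube of radius at most $1+\log V$, go by way of its core.
Otherwise $\partial U$ is a flat torus of area $O(V)$ with no closed geodesic shorter than $\mu$.
Its diameter is therefore $O(V)$.
Pushing it a distance $\log V$ into $U$ multiplies lengths by at most $2/V$.
\end{proof}

Call a segment in $\Hth$ \emph{tight} when it is part of a lift of a shortest path between two thick points of $M$.
By Lemma \ref{lem:thin} there is $s=O(\log V)$ such that every point of a tight segment is within $s$ of $\NN$.

\begin{definition}
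$Z(r)$ is the number of $\Gamma$-orbits of pairs $(p,q)\in\NN^2$ for which some tight segment of length $r$ begins within $s$ of $p$ and ends within $s$ of $q$.
\end{definition}

Packing gives $Z(r)\leq V^{O(1)}e^{2r}$.
The improvement below is the main result of this subsection.

\begin{proposition}\label{prp:count}
For $r\geq1$ we have $Z(r)\leq\exp(O(r^{0.985}\log V))$.
\end{proposition}

We deduce it from two lemmas.

\begin{lemma}\label{lem:rank}
Let $u_1,u_2,u_3$ be unit vectors in $\mathbb{R}^3$ at mutual distance at least $\rho$, and let $u_1',u_2',u_3'$ be another such triple.
Then the matrix $(1-u_i\cdot u_j')$ is at distance $\Omega(\rho^4)$ from every matrix of rank one.
\end{lemma}

\begin{proof}
The matrix is $AB^{T}$, where $A$ and $B$ are the $3\times4$ matrices with rows $(1,u_i)$ and $(1,-u_j')$.
The triangle $u_1u_2u_3$ has circumradius at most 1, so its altitudes are at least $\rho^2/2$.
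Hence for each $i$ there is an affine function on $\mathbb{R}^3$, with coefficients $O(\rho^{-2})$, equal to 1 at $u_i$ and to 0 at the other two vertices.
These functions form a right inverse of $A$.
So the three singular values of $A$ are $\Omega(\rho^2)$, and likewise for $B$.

The row spaces of $A$ and $B$ are 3-dimensional subspaces of $\mathbb{R}^4$, so they share a plane.
On the preimage of that plane under $B^T$ we have $|AB^Tx|=\Omega(\rho^4|x|)$.
A matrix of rank one kills a unit vector in this preimage.
\end{proof}

\begin{lemma}\label{lem:recursion}
There is $r_0=O(\log V)$ such that, for $r\geq r_0$,
\[ Z(20r)\leq V^{O(1)}\,Z(9r)^2\,Z(r)^{5/3}. \]
\end{lemma}

\begin{proof}
Take a pair $(p_{-10},p_{10})$ counted by $Z(20r)$, with tight segment $\alpha:[-10r,10r]\to\Hth$.
For $i=-1,0,1$ choose $p_i\in\NN$ within $s$ of $\alpha(ir)$.
Translate by $\Gamma$ so that $p_0$ is one of $O(V)$ fixed orbit representatives.

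At the cost of a factor $O(V)Z(9r)^2$, fix the point $p_0$, the orbit of $(p_{-10},p_{-1})$, and the orbit of $(p_1,p_{10})$.
As $\Gamma$ acts freely, $p_{-1}$ now determines $p_{-10}$, and $p_1$ determines $p_{10}$.
So it suffices to count the edges of the bipartite graph formed by the pairs $(p_{-1},p_1)$ that occur.
Each side has at most $Z(r)$ vertices.

Let $a$ be the midpoint of $[p_{-10},p_{-1}]$, and $b$ that of $[p_1,p_{10}]$.
Then $a$ depends only on $p_{-1}$, and its image in $M$ is fixed.
The same goes for $b$ and $p_1$.
Let $d_0$ be the distance in $M$ between these two images.

By convexity, $a$ and $b$ are within $s$ of $\alpha(-11r/2)$ and $\alpha(11r/2)$.
They are much closer to $\alpha$ itself.
Indeed, along a geodesic, the hyperbolic sine $w$ of the distance to a line satisfies $w''\geq w$.
So $a$ and $b$ are within $\eta=e^{2s-9r/2}$ of $\alpha$.
Since $\alpha$ projects to a shortest path, every edge of our graph satisfies
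\begin{equation}\label{eq:tie}
d_0\leq d(a,b)\leq d_0+4\eta.
\end{equation}

The point of $[p_0,a]$ at distance $r$ from $p_0$ is within $O(s)$ of $p_{-1}$.
Thus if two choices of $a$ subtend an angle at most $e^{-r}$ at $p_0$, the corresponding choices of $p_{-1}$ are $O(s)$ apart.
Each vertex is related in this way to only $V^{O(1)}$ others.
We can therefore color each side with $V^{O(1)}$ colors, so that midpoints of the same color subtend angles greater than $e^{-r}$.

Suppose that two color classes span a $K_{3,3}$, with midpoints $a_i$ and $b_j$.
Let $u_i$ and $u_j'$ be their directions from $p_0$, and let $t_i,t_j'\geq5r$ be their distances from $p_0$.
The law of cosines reads
\[ \frac{\cosh d(a_i,b_j)}{\cosh t_i\cosh t_j'}=1-\tanh t_i\,\tanh t_j'\;u_i\cdot u_j'. \]
Both sides are at most 2, so (\ref{eq:tie}) yields
\[ 1-u_i\cdot u_j'=\frac{\cosh d_0}{\cosh t_i\cosh t_j'}+O(\eta). \]
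The first term on the right is a matrix of rank one.
Lemma \ref{lem:rank} gives $e^{-4r}=O(e^{2s-9r/2})$, which is false once $r$ exceeds $4s$ by a large constant.
So there is no such $K_{3,3}$.
Apply Theorem \ref{thm:kst} to each pair of color classes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:count}]
We may assume $r_0\geq1$.
Put $\zeta(r)=\log\max(Z(r),1)+C\log V$.
For a large constant $C$, Lemma \ref{lem:recursion} gives
\[ \zeta(20r)\leq2\zeta(9r)+\tfrac53\zeta(r)\qquad(r\geq r_0). \]
By packing, $\zeta(r)=O(\log V)$ for $r\leq20r_0$.
The bound now follows by induction on $\lfloor r\rfloor$, because
$2\cdot9^{0.985}+\frac53<19.1<20^{0.985}$.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:closed}(2)]
Put $s'=\log(V/\ell)$.
A loxodromic of translation length at least $\ell$ moves a point at distance $R$ from its axis by an amount $t$ with $\sinh(t/2)\geq\sinh(\ell/2)\cosh R$.
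So all Margulis tubes have radius $O(s')$.

In the cusped case, the common volume of the cusp neighborhoods does not affect the cells.
Take it to be the least volume of a Margulis cusp, which is bounded below.
The neighborhoods are then disjoint, so their interiors contain no vertex of a cell.
Their boundaries are within $O(\log V)$ of the thick part.
Thus in both cases every vertex of a cell is within $O(s')$ of $\NN$.

Let $(\sigma,x)$ be a corner.
We claim that some tight segment begins within $O(s')$ of $x$ and ends near $\sigma$.
Here ``near'' means within $O(s')$ in the closed case, and on the Margulis horosphere at $\sigma$ in the cusped case.
If the geodesic from $x$ to $\sigma$ has thick points, take the segment between the first and the last.
Any compact piece discarded is a shortest path in one thin component, with ends within $O(s')$ of its boundary.
It has length $O(s')$ by Lemma \ref{lem:thin}.
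If the geodesic has no thick point, the same lemma shows that the thick point nearest $x$ will do, as a segment of length zero.

Shorten the segment by less than 1, so that its length is an integer $r=O(V)$.
It determines a pair $(p,q)$ counted by $Z(r)$.

Now fix $p_0\in\NN$, and consider the corners whose vertex is within $O(s')$ of $p_0$.
There are $(V/\ell)^{O(1)}$ choices for $p$ and $r$, and then at most $Z(r)$ for $q$.
Given $q$, packing leaves $(V/\ell)^{O(1)}$ choices for $\sigma$.
By Proposition \ref{prp:count}, the set $S$ of centers that occur has
\[ |S|\leq\ell^{-O(1)}\exp(O(V^{0.99})). \]
A vertex is determined by four of the centers whose cells contain it.
So there are at most $|S|^5$ such corners.
Sum over the $O(V)$ orbits of $p_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geometric}]
Straightening the $n$ tetrahedra shows that the volume is $O(n)$; see \cite[Ch.~6]{Thurston}.
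Apply Theorem \ref{thm:upper} and Proposition \ref{prp:refine}.
A polyhedron with $v$ vertices is cut into at most $v^4$ tetrahedra.
\end{proof}

\subsection{Ladders}

We turn to the lower bounds.
Tile $\Hth$ by regular right-angled dodecahedra.
Position the tiling so that one tile $\Delta$ has center $o$, and the vertical ray upward from $o$ passes through the center of a face $f$ of $\Delta$.
Let $\Gamma_0<G$ be the orientation-preserving subgroup of the reflection group of $\Delta$.

We use three one-parameter subgroups of $G$:
\[ a_t(\xi)=e^{-t}\xi,\qquad n_y(\xi)=\xi+\sqrt{-1}\,y,\qquad
\tau_t=\begin{pmatrix}\cosh\frac t2&\sinh\frac t2\\ \sinh\frac t2&\cosh\frac t2\end{pmatrix}. \]
Let $\Pi$ be the vertical plane $\operatorname{Re}\xi=0$.
It is preserved by $a_t$ and $n_y$, while $\tau_t$ translates perpendicularly to it.
Let $\beta(\xi,z)=-\log z$, and for $g\in G$ let $\beta_g=\beta\circ g^{-1}$.
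These are Busemann functions, and
\begin{equation}\label{eq:beta}
\beta_{gn_y}=\beta_g,\qquad\beta_{ga_t}=\beta_g-t.
\end{equation}

For $x=(\xi,z)\in\Pi$ and $|t|\leq1$, a direct computation gives
\begin{equation}\label{eq:margin}
\beta(\tau_tx)-\beta(x)=\log\Big(\cosh^2\tfrac t2+(|\xi|^2+z^2)\sinh^2\tfrac t2\Big)\geq\frac{t^2}5.
\end{equation}
This inequality drives the construction.
Take several translates of the pair $(\beta,\Pi)$ by the group $\tau_t$.
However close together they are, each function is the smallest along the whole of its own plane.

The next lemma lets us carry one such pair to several prescribed positions by elements of $\Gamma_0$.

\begin{lemma}\label{lem:route}
There is a constant $\Lambda_0$ with the following property.
Suppose $\varepsilon\leq1/2$, $m\leq1/\varepsilon$ and $L\geq\Lambda_0\log(1/\varepsilon)$.
\begin{enumerate}
\item Given $h_1,\dots,h_m\in G$, there are $g\in G$, $\gamma_j\in\Gamma_0$ and $y_j\in[\frac{2j-1}{2m},\frac jm]$ such that $\gamma_jgn_{y_j}a_L\in h_jB_\varepsilon$ for every $j$.
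\item Given $h\in G$, there are $g\in B_\varepsilon$ and $\gamma\in\Gamma_0$ such that $\gamma ga_L\in hB_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\psi_j\geq0$ on $X=\Gamma_0\backslash G$, supported in the image of $h_jB_\varepsilon$, with integral 1 and $C^l$ norm $\varepsilon^{-O(1)}$.
Let $\Psi_j(x)$ be the average of $\psi_j(xn_ya_L)$ over $y$ in the $j$th interval.
It has mean 1.

We have $a_{-L}n_ya_L=n_{e^Ly}$ and $d(o,n_yo)\geq\log(1+|y|)$.
So by Theorem \ref{thm:mixing}, the variance of $\Psi_j$ is at most the average of $\varepsilon^{-O(1)}(e^L|y-y'|)^{-\kappa}$ over $y$ and $y'$ in the interval.
This is at most $\varepsilon^{-O(1)}(me^{-L})^\kappa$, which is less than $1/m$ when $\Lambda_0$ is large.
By Chebyshev's inequality, each $\Psi_j$ vanishes on a set of measure less than $1/m$.
Hence all of them are positive at some $x=\Gamma_0g$.
This proves (1).

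For (2), apply Theorem \ref{thm:mixing} to $a_L$ and to such functions supported in the images of $hB_\varepsilon$ and $B_\varepsilon$.
\end{proof}

Fix a large universal constant $\Lambda$, and let $N$ be a large integer.
Implied constants will not depend on $\Lambda$.
Put
\[ m=2^N,\qquad L_i=\Lambda^iN,\qquad\delta_i=e^{-10L_{i-1}},\qquad\varepsilon_i=e^{-30L_{i-1}}. \]
Set $g_0=1$.
For $i=1,\dots,N$ in turn, Lemma \ref{lem:route}(1) supplies $g_i\in G$ and, for $1\leq j\leq m$, solutions of
\begin{equation}\label{eq:rung}
\gamma_{ij}\,g_i\,n_{y_{ij}}a_{L_i}=g_{i-1}\,\tau_{j\delta_i}k_{ij},\qquad\gamma_{ij}\in\Gamma_0,\quad k_{ij}\in B_{\varepsilon_i}.
\end{equation}
For each $i$, the numbers $y_{ij}\in[0,1]$ are at least $1/(2m)$ apart.
Finally, Lemma \ref{lem:route}(2) supplies a solution of
\begin{equation}\label{eq:stem}
\gamma_*\,g_{N+1}\,a_{L_{N+1}}=g_Nk_*,\qquad\gamma_*\in\Gamma_0,\quad g_{N+1},k_*\in B_{\varepsilon_{N+1}}.
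\end{equation}
We call these data a \emph{ladder}.
For a word $\omega=j_1\cdots j_i$ in the letters $1,\dots,m$, write
\[ \gamma_\omega=\gamma_{1j_1}\cdots\gamma_{ij_i},\qquad h_\omega=\gamma_\omega g_i. \]
By (\ref{eq:rung}), the distance from $\gamma_{ij}g_io$ to $g_{i-1}o$ is within 2 of $L_i$.
Thus the unit ball about $o$ lies within $2L_i$ of $h_\omega o$.

\begin{lemma}\label{lem:ladder}
For every word $\omega$ of length $i\leq N$ there is a point $x_\omega\in h_\omega\Pi$ such that $d(x_\omega,o)\leq ie^{-6N}$ and $\beta_{h_\omega}(x_\omega)=L_1+\dots+L_i$, and such that
\[ \beta_{h_{\omega'}}(x_\omega)\geq\beta_{h_\omega}(x_\omega)+e^{-L_i} \]
for every other word $\omega'$ of length $i$.
\end{lemma}

\begin{proof}
For the empty word take $o$.
Assume the lemma for words $\omega$ of length $i-1$.
Abbreviate $L=L_{i-1}$ and $t_j=\tau_{j\delta_i}k_{ij}\in B_{2m\delta_i}$.
By (\ref{eq:rung}) and (\ref{eq:beta}),
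\[ h_{\omega j}\Pi=h_\omega t_j\Pi,\qquad\beta_{h_{\omega j}}=\beta_{h_\omega t_j}+L_i. \]
By (\ref{eq:move}), the isometries $h_\omega t_j^{\pm1}h_\omega^{-1}$ move points of the unit ball about $o$ by at most $4m\delta_ie^{2L}\leq4e^{-7L}$.
Define
\[ x_{\omega j}=h_\omega t_jh_\omega^{-1}x_\omega. \]
This point lies in $h_{\omega j}\Pi$, is close enough to $o$, and satisfies $\beta_{h_{\omega j}}(x_{\omega j})=\beta_{h_\omega}(x_\omega)+L_i$.

It remains to bound $E=\beta_{h_{\omega'j'}}(x_{\omega j})-\beta_{h_{\omega j}}(x_{\omega j})$ from below.
Suppose first that $\omega'\neq\omega$.
Busemann functions are 1-Lipschitz, so
\[ E\geq\beta_{h_{\omega'}}(x_\omega)-\beta_{h_\omega}(x_\omega)-8e^{-7L}\geq e^{-L}-8e^{-7L}. \]
Otherwise $\omega'=\omega$ and $j'\neq j$.
The point $x=h_\omega^{-1}x_\omega$ lies in $\Pi$, within $2L$ of $o$.
By (\ref{eq:move}) and (\ref{eq:margin}),
\[ E=\beta\big(k_{ij'}^{-1}\,\tau_{(j-j')\delta_i}\,k_{ij}\,x\big)-\beta(x)\geq\tfrac15e^{-20L}-O(e^{-28L}). \]
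In both cases $E\geq e^{-\Lambda L}=e^{-L_i}$.
\end{proof}

\subsection{A right-angled polyhedron}

We now have $m^N$ Busemann functions, each of which is smallest somewhere near $o$.
We must put them in a manifold of small volume without creating any shorter routes.
For each word $\omega$ of length $N$, let
\[ q_\omega=(\gamma_\omega\gamma_*)^{-1}x_\omega. \]
A point of $\Hth\cup\partial\Hth$ is \emph{beyond $f$} when it lies in the closed half-space bounded by the plane of $f$ that does not contain $\Delta$.

\begin{proposition}\label{prp:poly}
There is a constant $A$ such that, for large $N$, there are a torsion-free subgroup $H<\Gamma_0$ and an $H$-invariant convex union $P$ of tiles with these properties.
\begin{enumerate}
\item $P$ contains $\Delta$ and has $f$ as an entire face. All faces of $P$ have diameter $O(1)$.
\item $P/H$ has at most $A^N$ tiles. Nontrivial elements of $H$ move every point by at least $N$.
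\item The $2^{N^2}$ points $q_\omega$ lie in $P$, at mutual distance at least $N$. They tend uniformly to $0\in\partial\Hth$ as $N\to\infty$.
\item Let $\varphi$ be a distance function centered beyond $f$. Then, for all $h\in H$ and all $\omega,\omega'$,
\[ \varphi(hq_\omega)\geq\varphi(q_\omega)\qquad\text{and}\qquad|\varphi(q_\omega)-\varphi(q_{\omega'})|\leq1. \]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The group.}
Let $\GG$ be the graph with vertices $0,\dots,N+1$ and the following edges.
For $1\leq i\leq N$ there are $m$ edges of \emph{level} $i$, from $i$ down to $i-1$, labeled $\gamma_{ij}^{-1}$.
There is one edge of level $N+1$, from $N+1$ down to $N$, labeled $\gamma_*^{-1}$.
Multiplying labels along loops defines a homomorphism $\pi_1(\GG,N+1)\to\Gamma_0$.
Let $H$ be its image.

Map the universal cover of $\GG$ equivariantly to $\Hth$.
A path from $N+1$ to $i$, whose labels have product $\lambda$, is sent to $\lambda g_io$.
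Edges are sent to geodesic segments.
Those of level $i$ have length $L_i+O(1)$.
The point $q_\omega$ is within $Ne^{-6N}$ of the end of the descending path determined by $\omega$.

Consider the directions of the edges at $g_io$, transported to $o$ by $g_i^{-1}$.
By (\ref{eq:rung}), the downward edges point within angle $O(e^{-L_i})$ of the boundary points $\sqrt{-1}\,y_{ij}$.
For $i<N$, the upward edges point within angle $O(\varepsilon_{i+1})$ of the points $\tau_{j\delta_{i+1}}\infty$.
For $i=N$, the one upward edge points almost at $\infty$, by (\ref{eq:stem}).
So two downward edges make an angle $\Omega(1/m)$, two upward edges an angle $\Omega(\delta_{i+1})$, and one of each an angle $\Omega(1)$.

In a reduced path, the Gromov product between consecutive edges is therefore $O(1)$ if their levels differ.
It is at most $L_i/100$ if both have level $i$, since $\Lambda$ is large.
Thus Lemma \ref{lem:broken} applies to every reduced path.
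If the path has $k_i$ edges of level $i$, its ends are at distance at least
\begin{equation}\label{eq:tree}
\sum_{i:\,k_i\geq1}\Big(L_i-O(1)+\tfrac12(k_i-1)L_i\Big).
\end{equation}
It follows that $H\cong\pi_1(\GG)$ is free, that its nontrivial elements have translation length at least $N$, and that the $q_\omega$ are at least $N$ apart.

The base vertex $g_{N+1}o$ tends to $o$ as $N\to\infty$, and its unique neighbor tends to $0$.
By Lemma \ref{lem:broken}(2), all the other vertices tend uniformly to $0$ too.

\medskip
\emph{The polyhedron.}
Let $K$ be the closed convex hull of the vertices.
The convex hull of any set lies within $O(1)$ of the segments joining its points.
So by Lemma \ref{lem:broken}(3), $K$ lies within $O(1)$ of the image of the tree.
Fix a small universal $\rho>0$, and let $K'$ be the closed $\rho$-neighborhood of $K$.
It is convex and contains the $q_\omega$, which will give (3).
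Let $P$ be the intersection of all half-spaces that contain $K'$ and are bounded by planes of the tiling.

Every tile of $P$ is within distance 2 of $K'$.
Indeed, suppose a tile is at distance $R>2$, attained at its point $x$.
The direction from $x$ to $K'$ is a nonnegative combination of at most three orthonormal outward normals.
So it makes an angle at least $\arcsin(1/\sqrt3)$ with the plane of some face through $x$.
Seen from $x$, all of $K'$ lies within the smaller angle $\arcsin(1/\cosh R)$ of this direction.
That plane therefore separates the tile from $K'$.

Thus $P$ lies within $O(1)$ of $K$, and $P/H$ has $O(mL_{N+1})$ tiles.
This proves (2).

A face of $P$ lies within $O(1)$ of $K$, but nowhere closer than $\rho$.
A long segment with both ends within $O(1)$ of a convex set passes closer than $\rho$ to it.
So the faces have diameter $O(1)$.

As $N\to\infty$, the set $K$ converges in $\Hth\cup\partial\Hth$ to the ray from $o$ to $0$.
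Its orthogonal projection to the plane of $f$ therefore converges to the center of $f$.
Hence $K'$ lies on the same side as $\Delta$ of that plane, and of the five planes perpendicular to it along the sides of $f$.
Also $K$ meets the interior of $\Delta$.
This proves (1).

\medskip
\emph{Distances.}
Let $\varphi$ be as in (4).
The center of $\varphi\circ g_{N+1}$ lies outside the unit Euclidean half-ball about $0$.
The usual formulas for distance in the upper half-space then give
\[ \varphi(g_{N+1}(\xi,z))=c_\varphi-\log z+O(|\xi|+z) \]
for small $|\xi|+z$, where $c_\varphi$ depends only on $\varphi$ and $g_{N+1}$.
By (\ref{eq:stem}),
\[ (\gamma_{\omega'}\gamma_*)^{-1}x_\omega=g_{N+1}\,a_{L_{N+1}}\,k_*^{-1}\,h_{\omega'}^{-1}x_\omega. \]
The point $h_{\omega'}^{-1}x_\omega$ is within $2L_N$ of $o$.
Using (\ref{eq:move}), we find
\begin{equation}\label{eq:phi}
\varphi\big((\gamma_{\omega'}\gamma_*)^{-1}x_\omega\big)=c_\varphi+L_{N+1}+\beta_{h_{\omega'}}(x_\omega)+O(e^{-28L_N}).
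\end{equation}
With $\omega'=\omega$, this and Lemma \ref{lem:ladder} give the second inequality of (4).

For the first, let $h\neq1$.
The point $hq_\omega$ is close to a vertex of the tree lying over $0$.
Consider the reduced path to that vertex from the base vertex.
If it descends all the way, then $hq_\omega=(\gamma_{\omega'}\gamma_*)^{-1}x_\omega$ for some $\omega'\neq\omega$.
The inequality then follows from (\ref{eq:phi}) and Lemma \ref{lem:ladder}.

Otherwise the path uses every level, and some level at least three times.
By (\ref{eq:tree}),
\[ d(o,hq_\omega)-d(o,q_\omega)\geq L_1-O(N)\geq N, \]
as $L_1=\Lambda N$.
Both points are near $0$, while the center of $\varphi$ is beyond $f$.
So $\varphi=\varphi(o)+d(o,\cdot)+O(1)$ at both points, and the inequality follows again.
\end{proof}

\subsection{The lower bounds}

First we give $P$ ideal vertices.
From each vertex of $f$, draw the ray perpendicular to $f$ that leads away from $\Delta$.
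By symmetry the five ideal endpoints are coplanar, so the convex hull of the rays is a pentagonal prism.
Its sides meet the base, and each other, at right angles.
The link of an ideal vertex is an isosceles Euclidean triangle, so the sides meet the top at angle $\pi/4$.
Doubling across the top gives a right-angled polyhedron $Q$ with five ideal vertices, all beyond $f$.

Attach $hQ$ to $P$ along $hf$, for every $h\in H$.
Since $f$ is an entire face of $P$, the angles along its edges become $\pi$.
The result is locally convex, and so is a convex right-angled polyhedron $P^+$.

Now let $P'$ be either $P$ or $P^+$.
By Poincar\'e's polyhedron theorem, the reflections in its faces generate a right-angled Coxeter group $W$ with fundamental domain $P'$.
The \emph{folding map} $\Hth\to\Hth/W=P'$ preserves lengths of paths.
Let $\Gamma'=W\rtimes H$.

By Proposition \ref{prp:poly}(1) and (2), each face of $P'$ shares an edge with $O(1)$ others, and with none of its own $H$-translates.
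So we may color the faces $H$-invariantly with $k=O(1)$ colors, giving adjacent faces different colors.
When $P'=P$, reserve one color for the orbit of $f$.
Define $\chi:\Gamma'\to(\mathbb{Z}/2)^k$ to be zero on $H$, and to send each face reflection to the basis vector of its color.
Let $\Gamma=\ker\chi$.

Then $\Gamma$ preserves orientation.
A nontrivial torsion element of $\Gamma'$ lies in $W$, and is conjugate to a product of reflections in pairwise adjacent faces.
These have different colors, so $\Gamma$ is torsion-free.
Thus $M=\Hth/\Gamma$ is a hyperbolic manifold, closed if $P'=P$ and cusped if $P'=P^+$.

It is tiled by $O(A^N)$ copies of $\Delta$ and $Q$.
Truncate the ideal vertices and subdivide barycentrically.
This triangulates a compact core of $M$ with $O(A^N)$ tetrahedra.
The open vertex stars embed in $M$, and have finitely many shapes independent of $N$.
So there is a universal lower bound for the injectivity radius on the core, and hence for the systole.
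In the cusped case, Weeks's removal of finite vertices \cite{Weeks05} gives an ideal triangulation of polynomially related size.

In either case $M$ has a triangulation of the required kind with at most $A_1^N$ tetrahedra, for a constant $A_1$.
Given $n$, take $N=\lfloor\log n/\log A_1\rfloor$.
It remains to find $\Omega(2^{N^2})$ orbits of corners.

\begin{proof}[Proof of Theorem \ref{thm:closed}(1)]
Take $P'=P$, and let $p$ be any base point.
Since $\Gamma'$ normalizes $\Gamma$, we may assume $p\in P$.
Let $\iota$ be reflection in $f$.
We claim that the distance from $\iota q_\omega$ to $\Gamma p$ is attained on $Hp$.

A geodesic from $\iota q_\omega$ to a point of $\Gamma p$ joins two translates of $P$ on which the reserved coordinate of $\chi$ differs.
So it meets a face of the reserved color.
It folds to a path in $P$ from $q_\omega$ to $Hp$ that meets some $h_1f$.
Reflecting the last part of this path in $h_1f$ shows that its length is at least $d(q_\omega,h_1\iota h_2p)$, for some $h_2\in H$.
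The point $\iota h_2p$ is beyond $f$.
By Proposition \ref{prp:poly}(4),
\[ d(q_\omega,h_1\iota h_2p)\geq d(q_\omega,\iota h_2p)=d(\iota q_\omega,h_2p). \]
This proves the claim.

Thus for each $\omega$ there is $\theta_\omega\in H$ such that $z_\omega=\theta_\omega\iota q_\omega$ lies in the Dirichlet domain $D_p$.
The numbers $d(p,z_\omega)=\min_{h\in H}d(\iota hp,q_\omega)$ differ by at most 1, again by Proposition \ref{prp:poly}(4).

The points $z_\omega$ are far apart when $N$ is large.
If $\theta_\omega=\theta_{\omega'}$, this follows from Proposition \ref{prp:poly}(3).
If not, the two points lie deep in the half-spaces beyond $\theta_\omega f$ and $\theta_{\omega'}f$.
These half-spaces are disjoint, as the two faces of the right-angled polyhedron $P$ are not adjacent.
By Lemma \ref{lem:spikes}, $D_p$ has at least $2^{N^2}$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
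Take $P'=P^+$.
The parabolic fixed points of $\Gamma$ are the points $uv$, where $u\in\Gamma'$ and $v$ is one of the five ideal vertices of $Q$.
Fix a Busemann function $\psi_v$ at each such $v$.
Folding does not increase distance to points of $P^+$, so it does not increase $\psi_v$.
With Proposition \ref{prp:poly}(4), this gives
\begin{equation}\label{eq:best}
\psi_v(uq_\omega)\geq\psi_v(q_\omega)\qquad\text{for all }u\in\Gamma'.
\end{equation}

Choose any cusp neighborhoods for $M$.
Their distance functions have the form $\varphi_{uv}=\psi_v\circ u^{-1}+c(u,v)$.
For fixed $v$, the constant $c(u,v)$ depends only on the coset $\Gamma u$.
Let $c_v$ be its least value, attained at $u=u_v$.
By (\ref{eq:best}), for every $u\in\Gamma'$,
\[ F(uq_\omega)\geq\min_v\big(\psi_v(q_\omega)+c_v\big). \]
If $v$ attains this minimum, then the right side equals $\varphi_{u_vv}(u_vq_\omega)$.
So $u_vq_\omega$ lies in the cell of $u_vv$.

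One vertex $v$ serves for at least a fifth of the words.
The element $u_v$ induces an isometry of $M$, and we transport the cusp neighborhoods by its inverse.
This does not change the size of the decomposition.
The cell $D_v$ now contains at least $2^{N^2}/5$ of the points $q_\omega$.
By Proposition \ref{prp:poly}(3) and (4), Lemma \ref{lem:spikes} assigns them distinct vertices of $D_v$.

Finally we check that these vertices are inequivalent under the stabilizer of $v$ in $\Gamma$.
Use upper half-space coordinates with $v=\infty$ and with $o$ at height 1.
By the bound on injectivity radius, the nontrivial elements of the stabilizer are translations of length $\Omega(1)$.
As $N\to\infty$, the $q_\omega$ tend uniformly to one finite boundary point.
Each is within hyperbolic distance $O(1)$ of the vertical line through its vertex.
So the horizontal coordinates of the vertices all tend to that same point, and for large $N$ no two differ by a translation in $\Gamma$.

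The Epstein--Penner decomposition therefore has size at least $2^{N^2}/5$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The exponent $0.99$ has not been optimized, and we suspect that the lower bound is closer to the truth.
In a ladder, the precision required of each stage is exponential in the total length of the stages after it.
This is what limits our construction to logarithmically many stages.

\begin{question}
Among manifolds with systole bounded below, is the size of the canonical decomposition quasi-polynomial in the volume?
\end{question}

Three things separate Corollary \ref{cor:geometric} from a positive answer to the question of Haraway and Hoffman.
The bound is not polynomial, it depends on the systole, and it controls the number of tetrahedra but not the number of moves.
Theorem \ref{thm:lower} shows that the first gap cannot be closed by any better analysis of the Epstein--Penner construction, or by any choice of cusp neighborhoods.

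Our examples rely on exponentially fine coincidences between lengths, which a general geometric triangulation need not reflect.
They are natural test cases for the following question.

\begin{question}
Does every cusped hyperbolic 3-manifold with an ideal triangulation by $n$ tetrahedra have a geometric, or at least an angled, ideal triangulation by $n^{O(1)}$ tetrahedra?
\end{question}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prp:refine}]
Represent ideal points by rays in the light cone of $\mathbb{R}^{3,1}$.
A \emph{height} on an ideal polyhedron or polygon $R$ is a function on its vertex rays that is homogeneous of degree one.
Let $\mathcal{H}(R)$ be the space of heights modulo restrictions of linear functions.
If $R$ has $v$ vertices, its dimension is $v-4$ for a polyhedron and $v-3$ for a polygon.

Each 2-cell $S$ of the decomposition has a polyhedron on either side.
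Subtracting the two restrictions defines a linear map $\bigoplus_R\mathcal{H}(R)\to\bigoplus_S\mathcal{H}(S)$, where $R$ runs over the polyhedra.
Suppose $R$ has $v_R$ vertices, $e_R$ edges and $f_R$ faces.
By Euler's formula, the dimension of the source exceeds that of the target by
\[ \sum_R\Big(v_R-4-\frac{2e_R-3f_R}{2}\Big)=\sum_R\frac{f_R-4}{2}. \]
So unless every $R$ is a tetrahedron, the kernel has a nonzero element.

On the cone over each $R$, take the largest convex homogeneous function with these heights on the vertex rays.
Its domains of linearity subdivide $R$ into convex ideal polyhedra, nontrivially whenever the class in $\mathcal{H}(R)$ is nonzero.
The subdivision induced on a face $S$ depends only on the class in $\mathcal{H}(S)$, so it is the same from both sides.
We obtain a strictly finer face-to-face decomposition with the same vertices.

Only finitely many polyhedra are spanned by the vertices of an original polyhedron.
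So repeating this process must end, and it ends with tetrahedra.
\end{proof}

\end{document}
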